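# Decidability for the Theory of Sets with Powerset and Unionset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilevel syllogistic is the basic quantifier-free language of sets. It has been known since the 1980s that it stays decidable when either the powerset or the unionset operator is added, but their unrestricted combination has remained open. We prove that the combination is decidable, even with singletons, unordered products, a counting form of separation and a finiteness predicate. The result holds both for arbitrary sets and for hereditarily finite sets. The proof shrinks a given model by fixing a few memberships and refilling the remaining positions so that distinct sets stay distinct. We also show that no elementary decision procedure exists for the full language.

## 1 Introduction

Sets are the common language of mathematics and of many specification formalisms, and decision procedures for them have a long history. The starting point is *multilevel syllogistic* (MLS) [11], the quantifier-free language with ∪, ∩, ∖, = and ∈, whose variables range over all sets. Three set-forming axioms of Zermelo suggest further operators: the singleton {x}, the powerset 𝒫x and the unionset ⋃x. MLS is decidable with 𝒫 [4], and also with ⋃ [5].

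These two operators pull in opposite directions. The literal x = 𝒫y forces every subset of y into x. The literal x = ⋃y forces every element of x to be an element of a member of y. With both available, adding one set to a model creates many others, each of which may need a place inside yet another set. To our knowledge, no decision procedure has been published for unrestricted use of both operators.

We give such a procedure, for a language that also has singletons, a finiteness predicate, and the operators {a ∈ y : |a ∩ z| ≥ j}. The unordered product is definable in this language. So are the Cartesian product, domain and range for Wiener's ordered pairs.

The proof adapts the idea by which Sheng et al. [19] showed that algebraic datatypes are polite. They record enough top-level structure of the relevant values, discard the rest of a given model, and fill the unconstrained positions so that all disequalities survive. Their fillers are trees whose depths are far apart. For sets, new values are not free, for the reason just explained. We draw the fillers from a small reservoir inside the given model, and prove by counting that there are always enough. The resulting lemma is used twice: to turn an infinite model into a finite witness, and to bound the size of that witness.

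### Related Work

Breban and Ferro [2] treated formulas with a limited number of occurrences of 𝒫 and ⋃. The procedure for 𝒫 was extended to singletons in [3]. Cantone and Ursino [6] added the finiteness predicate, by finding finite assignments that can be pumped into infinite models. This is the closest earlier result, and our witnesses play the same role as theirs. They name ⋃ as a target for further work. A sequel on powerset, singleton and union is listed as forthcoming in a 2004 bibliography [20], but we know of no published version.

For the unordered product, decidability of MLS is announced in the preprint [21]. The later article [7] treats the fragment without membership and leaves membership for future work. That fragment is NEXPTIME-complete, as is its counterpart with Kuratowski's ordered product [8]. Our theorem includes MLS with the unordered product. It does not cover Kuratowski's product.

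Several techniques come from work on trees. Positive and negative set constraints [13], and set constraints with projections [9], raise similar counting questions over finite terms of bounded arity. Removing a whole band of heights by a well-quasi-order argument is the global pumping of Barguñó et al. [1]. Our lower bound uses the zero-test technique of [10], in the form found in [15].

### Outline

Section 2 introduces the language. Section 3 states the two lemmas used for shrinking models. Section 4 proves decidability, first for hereditarily finite sets and then in general. Section 5 concerns axioms and complexity, and Section 6 lists remaining questions. The proofs of Lemmas 2, 3 and 7 are in the appendix.

## 2 Preliminaries

### 2.1 Pictures and Profiles

We work in ZFC and write V_α for the stages of the cumulative hierarchy. The hereditarily finite sets are the members of V_ω.

A *picture* is a set G of *nodes* with an injective map ext : G → 𝒫G such that the relation e ∈ ext(t) is well-founded. We call ext(t) the *extension* of t. If e ∈ ext(t), then e is an *element* of t and t is a *parent* of e.

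By Mostowski's collapse, every picture is isomorphic to a unique transitive set. Nodes therefore have ranks, and we write t for ext(t) when the picture is clear. A *good order* on a picture is a well-order ≺ in which nodes of smaller rank come first.

Suppose that nodes carry colors from a finite set C, and fix a threshold k ≥ 2. The *profile* pr(Y) of a set Y of nodes maps each color c to the minimum of k and the number of members of Y of color c.

### 2.2 The Language

**Definition 1.** *Terms* are built from variables and ∅ by ∪, ∩, ∖, {·}, 𝒫, ⋃ and the operators

sel_j(y,z) = {a ∈ y : |a ∩ z| ≥ j}, for j = 1, 2, ….

*Formulas* are Boolean combinations of atoms s = t, s ∈ t, s ⊆ t and Fin(s), where Fin(s) says that s is finite. A formula is *satisfiable* if some assignment of sets makes it true. It is *HF-satisfiable* if some assignment of hereditarily finite sets does.

A literal is *flat* if it has one of the following forms, where x, y, z are variables:

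x = y ∪ z,  x = y ∖ z,  x = 𝒫y,  x = ⋃y,  x = sel_j(y,z),  |x| = 1,  Fin(x),  ¬Fin(x).

**Lemma 1.** *Both satisfiability problems reduce to the case of conjunctions of flat literals.*

*Proof.* Express ∅ and ∩ by ∖, and name all subterms by new variables. Replace x = {y} by |x| = 1 ∧ y = ⋃x. Equality and membership between variables can be expressed by inclusions and singletons. Now x ⊆ y says y = x ∪ y, and its negation says that some w with |w| = 1 is included in x ∖ y. Finally, pass to disjunctive normal form. ∎

### 2.3 Products

The unordered product is y ⊗ z = {{a,b} : a ∈ y, b ∈ z}. With u = y ∪ z, we have

y ⊗ z = sel₁(sel₁(𝒫u ∖ sel₃(𝒫u,u), y), z).

Wiener's ordered pair is ⟨a,b⟩ = {{{a},∅},{{b}}}. The term σy = sel₁(𝒫y,y) ∖ sel₂(𝒫y,y) denotes {{a} : a ∈ y}. Hence the product for these pairs is

y × z = (σy ⊗ {∅}) ⊗ σσz.

For a set r of pairs, put l = sel₁(⋃r,{∅}). Then dom r = ⋃⋃l and ran r = ⋃⋃(⋃r ∖ l). From now on, × denotes this product.

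## 3 Drafts

Removing nodes from a picture damages their parents, which may change profile or become equal. This section describes when the damage can be repaired.

Let U be a well-ordered colored set and K a number. For each color c, let R_c consist of the first K members of U of color c, or of all of them if there are fewer. The union R of the sets R_c is the *reservoir*.

**Definition 2 (Draft).** A *draft* over U consists of:

- numbers K and L;
- sets Q ⊆ F ⊆ S ⊆ W ⊆ U, with S finite and R ⊆ S;
- an injective map B : W → 𝒫U such that all members of B(t) precede t;
- a set T(t) ⊆ B(t) ∖ R for each t ∈ W, whose members are said to be *tied* to t.

The following conditions must hold.

- **(D1)** If t ∈ S ∖ F, then T(t) ∩ S ≠ ∅.
- **(D2)** If t ∈ F, then pr(T(t) ∩ S) = pr(B(t) ∖ R).
- **(D3)** A member of W that is tied to some node outside F is tied to at most L nodes.
- **(D4)** Any two distinct members of Q can be named t and t′ so that B(t) ∖ B(t′) meets R ∪ (T(t) ∩ S).
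- **(D5)** K > L ≥ k and 2^(K−k) > L + 2|F|.

Here W contains the nodes that may be kept, and S those that must be kept. The set B(t) is the old extension of t, which may contain nodes outside W. A tie is a membership that must be preserved whenever the element is kept.

**Lemma 2 (Refilling).** *For every draft with W finite, there is a picture (W′, ext) with S ⊆ W′ ⊆ W such that:*

1. *For t ∈ W′, we have ext(t) ⊆ B(t) ∪ R and pr(ext(t)) = pr(B(t)).*
2. *If e ∈ W′ is tied to t, or if t ∈ Q and e ∈ B(t) ∩ R, then t ∈ W′ and e ∈ ext(t).*
3. *If t ∈ W and B(t) ⊆ W′, then B(t) is the extension of some node.*

Item 2 will preserve unionset literals, and Item 3 powerset literals. The next lemma provides ties in any picture, finite or not.

**Lemma 3 (Ties).** *Let G be a colored picture with a good order, and P a finite set of nodes. For each node e, let dem(e) be a set of at most n parents of e, called its* demands. *There are numbers K, L > n and w, primitive recursive in |C|, k, n and |P|, and a draft with these K and L in which U = W = G, B(t) = t and Q = ⋃_{r∈R} dem(r). Moreover, there is a set Z with P ∪ R ∪ F ⊆ Z ⊆ S and |Z| ≤ w, such that:*

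1. *Every e ∉ R is tied to all its demands. A node outside Z is tied to at most n+1 nodes, and a node of Z to at most n+1+w.*
2. *(D2) and (D4) also hold with Z in place of S.*
3. *S is a disjoint union of finite sequences, called* strands. *Each strand begins in Z and ends in F, and each of its nodes after the first is tied to the preceding one.*

The bound w does not limit the lengths of the strands.

## 4 Decidability for Sets with Powerset and Unionset

Fix a conjunction φ of flat literals, and let X be its set of variables. Let k ≥ 2 be at least every index j of an operator sel_j in φ.

A *region* is a subset of X. An object with region c *lies in* the variable x if x ∈ c. A region c *fits* a set Y of objects with regions if the following hold for the literals of φ.

- For x = y ∪ z: x ∈ c iff y ∈ c or z ∈ c.
- For x = y ∖ z: x ∈ c iff y ∈ c and z ∉ c.
- For x = 𝒫y: x ∈ c iff all members of Y lie in y.
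- For x = sel_j(y,z): x ∈ c iff y ∈ c and at least j members of Y lie in z.
- For x = ⋃y: if y ∈ c, then all members of Y lie in x.

This depends only on how many members of each region Y has, counted up to k.

A picture whose nodes have regions defines an assignment: collapse it, and let x denote the set of nodes that lie in x. Every assignment arises in this way, from any transitive set that includes its values. Unfolding the definitions gives:

**Lemma 4.** *The assignment satisfies φ iff the following hold.*

- **(M1)** *The region of every node fits its extension.*
- **(M2)** *For each literal x = ⋃y, every node in x has a parent in y.*
- **(M3)** *For each literal x = 𝒫y, every set of nodes in y is an extension.*
- **(M4)** *The literals |x| = 1, Fin(x) and ¬Fin(x) of φ hold.*

Section 4.1 shrinks finite pictures. Section 4.2 represents infinite models by finite pictures. Section 4.3 puts the two together.

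### 4.1 Finite pictures

**Definition 3 (Reduct).** Let G be a finite colored picture. A *reduct* of G is a picture G′ on a subset of its nodes, with the same colors but its own extension map, such that:

- **(R1)** pr(G′) = pr(G), and the extension of each node of G′ has the same profile as in G.
- **(R2)** A node of G′ that has a parent of color c in G also has one in G′.
- **(R3)** For every profile p, if all subsets of G with profile p are extensions in G, then the same is true of G′.

**Lemma 5 (Small Reducts).** *There is a computable function f such that every finite colored picture G, with any set P of nodes, has a reduct that includes P and has at most f(|C|,k,|P|) nodes.*

A reduct of a reduct is a reduct. We may therefore assume that G has no smaller reduct that includes P, and bound its largest rank h. Let G_i be the set of nodes of rank at most i.

**Step 1 – Labels.** Fix a good order. Let dem(e) contain one parent of e of each color in which e has a parent, and apply Lemma 3 with n = |C|. Number the members of Z. The *i-label* of e ∈ G_i records:

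- the color of e, and its number if e ∈ Z;
- whether e has rank exactly i;
- whether e is *i-marked*, meaning that it directly follows a node of rank greater than i on a strand;
- for each color, the number of nodes of that color and of rank greater than i to which e is tied.

The number of possible labels is bounded computably. Let v_i be the vector that counts the nodes with each i-label, with two further entries |Z ∩ G_i| and |Z ∖ G_i|.

**Step 2 – Cutting.** Suppose that v_i ≤ v_j componentwise, for some i < j ≤ h. Then Z ∩ G_i = Z ∩ G_j. There is also an injection g : G_i → G_j such that the j-label of g(e) is the i-label of e.

Extend g⁻¹ to a color-preserving permutation θ of G_j, and let θ be the identity outside G_j. Then θ fixes Z pointwise. Put W = G_i ∪ (G ∖ G_j), which includes Z, and define

- B(t) = t and T′(t) = T(t) for t ∈ G_i;
- B(t) = θ[t] and T′(t) = θ[T(t)] for t ∉ G_j.

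We check that these data, with Q, F and S ∩ W, form a draft over G. Members of B(t) precede t, since θ only permutes an initial segment of the order.

A node t ∉ G_j has an element of rank at least j. Now θ maps each node of rank j either to a node of rank i or to a node outside G_i. So B(t) has a member of rank at least i, which is not so for t ∈ G_i. It follows that B is injective.

Conditions (D2) and (D4) follow from Item 2 of Lemma 3, because θ fixes Z. Condition (D5) is unchanged. For (D3), nodes of Z acquire no new ties. By the choice of labels, a node of W ∖ Z has as many ties as before, hence at most n+1 ≤ L.

For (D1), observe that strands descend in rank and have both ends in Z. So the strands that enter G_i from outside are exactly those that enter G_j from outside. Hence g maps the i-marked nodes *onto* the j-marked nodes. Let t ∈ (S ∩ W) ∖ F, and let e follow t on its strand. If t ∈ G_i or e ∉ G_j, then e ∈ T′(t) ∩ S ∩ W. Otherwise e is j-marked, so θ(e) is i-marked and belongs to T′(t) ∩ S ∩ W.

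**Step 3 – Refilling.** Let W′ be the picture given by Lemma 2. It includes P and R, and it is smaller than G. We show that it is a reduct.

(R1) follows from R ⊆ W′ and Item 1 of Lemma 2.

For (R2), let e ∈ W′ have the demand t. If e ∈ R, then t ∈ Q and e ∈ B(t). If e ∉ R, then e is still tied to t, unless e ∈ G_i and t ∉ G_i. In that case g(e) was tied to a node outside G_j with the color of t, and e is now tied to that node. Item 2 of Lemma 2 applies in every case.

For (R3), let Y ⊆ W′, and suppose that all subsets of G with the profile of Y are nodes of G. If all members of Y have rank less than i, then Y ∈ G_i and B(Y) = Y. Otherwise θ⁻¹[Y] has a member of rank at least j. It is then a node t ∉ G_j with B(t) = Y. By Item 3 of Lemma 2, Y is an extension in W′.

**Step 4 – The Bound.** Step 3 contradicts the minimality of G. So v_0, …, v_h is a *bad* sequence: v_i ≤ v_j holds for no i < j. The entries of v_i are at most max(|V_{i+1}|, w).

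The bad sequences with these bounds form a finitely branching tree. It has no infinite branch by Dickson's lemma, so it is finite by König's lemma, and its height can be computed by exhaustive search. This bounds h. Since |G| ≤ |V_{h+1}|, Lemma 5 is proved.

When nodes are colored by their regions, reducts preserve (M1)–(M4). Lemmas 1, 4 and 5 thus give:

**Theorem 1.** *HF-satisfiability is decidable.*

### 4.2 Infinite models

Let n be twice the number of literals of φ, and let Λ = 2^|X| + 4^|X|. A *kind* is a pair (c,i) of a region c and a *level* i ∈ {0, …, Λ}. It *fits* a set Y of objects with kinds if c fits Y and no member of Y has level greater than i.

A *candidate* consists of:

- a finite picture G whose nodes have kinds;
- a set I of kinds;
- a set N of at most (n+k)·2^|X| nodes, called *named*;
- a set of *open* nodes, which are unnamed and have kinds in I.

New nodes will be allowed only for kinds in I. A new node can get a parent in two ways: we insert it into an existing node, or we form a set from it and some named nodes.

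A node t *absorbs* the kind (c,i) if its level is greater than i and it has at least k unnamed elements of region c whose kinds are in I.

A *rule* for τ ∈ I is a partial map r from 𝒫N to I with two properties. First, each r(A) fits A ∪ {e}, where e is a new node of kind τ. Second, for each literal x = ⋃y such that τ lies in x, either some r(A) lies in y or some node in y absorbs τ.

A *plan* for τ is a possibly infinite tree labeled by kinds, with τ at the root. Each vertex chooses a rule r for its label, and has one child, labeled r(A), for each A in the domain of r.

A *census* is a map μ from kinds to {0, …, k} that is positive on some kind in I, and such that G has at least μ(τ) nodes of each kind τ ∉ I. We treat μ as a set with μ(τ) members of each kind τ.

**Definition 4 (Witness).** A candidate is a *witness* for φ if the following hold.

- **(W1)** The kind of every node fits its extension, and open nodes have no parents.
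- **(W2)** For each literal x = ⋃y, every node in x that is not open has a parent in y.
- **(W3)** For each literal x = 𝒫y, every set of nodes in y with kinds outside I is an extension.
- **(W4)** For each literal x = 𝒫y and each census μ whose members lie in y, some (d,j) ∈ I fits μ and satisfies j > i for all (c,i) ∈ I with μ(c,i) = k.
- **(W5)** Every kind in I has a rule.
- **(W6)** For each literal |x| = 1, exactly one node lies in x. For each literal |x| = 1 or Fin(x), no kind in I lies in x.
- **(W7)** Each open node can be given a plan for its kind so that, for each literal ¬Fin(x), one of these plans has infinitely many vertices in x.

*Example 1.* Let φ be x = ⋃x ∧ ¬Fin(x), and let τ = ({x},0). Take I = {τ}, N = ∅, and a single node, which is open, has kind τ and has empty extension. The map ∅ ↦ τ is a rule, and its plan is an infinite path. The construction below yields x = {∅, {∅}, {{∅}}, …}.

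**Lemma 6 (Soundness).** *If φ has a witness, then it has a model whose values are subsets of V_{ω(Λ+1)}.*

**Step 1 – Adding Nodes.** We extend G in stages. Open nodes and new nodes are called *free*; their kinds are in I. The extension of a new node never changes. The extension of t ∈ G consists, at each stage, of its original extension and all free nodes whose kind t absorbs.

To *grow* a free node along a plan, identify it with the root. Create a new node for every other vertex, with the label of that vertex as its kind. The child of e for the set A gets the extension A ∪ {e}.

First grow the open nodes along the plans of (W7). Then repeat the following step, taking unions at limit stages. Choose a literal x = 𝒫y and a set Y of nodes in y that is not currently an extension. Add a node with extension Y, and grow it along some plan, which exists by (W5).

It remains to choose the kind of this node. The sets in (W3) are extensions of nodes that absorb nothing, so they remain extensions. Hence Y has a member with kind in I. Counting the kinds in Y up to k thus gives a census, and we use the kind provided by (W4).

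**Step 2 – Every Stage Is a Picture.** Order the nodes by level. Within a level, put the nodes of G first, by their original rank, and then the new nodes, by stage of creation and depth in their plan. Every element precedes its parents, since absorbed nodes have strictly smaller level. This proves well-foundedness.

For injectivity, two nodes of G differ in their elements that are not free. A node created by growing has exactly one free element e, and its other elements are named. So it differs from the nodes of G that absorb some kind, since these have unnamed elements that are not free. It differs from the other nodes of G, which have no free elements. When it is created, the only other new nodes containing e are its siblings, which use different sets A.

A node added for a set Y differs from all nodes present at that time. Whatever a node of G absorbs afterwards is outside Y, so these differences persist.

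**Step 3 – Termination.** By (W4), every node has only finitely many elements of its own level. By induction, nodes of level j have rank less than ω(j+1). So every stage collapses into V_{ω(Λ+1)}, and the process must stop.

At that point (M3) holds. (M1) holds because a node absorbs elements of a region only if it already has k of them. (M2) holds by (W2) and, for free nodes, by the definition of a rule. (M4) follows from (W6) and (W7). This proves Lemma 6.

For the converse we need to know how an infinite set is generated. A *comb* for x is a tree whose vertices are distinct sets, with the following properties. Each vertex has at most two successors and is an element of each of them. There is an infinite branch, the *spine*, each of whose vertices has infinitely many descendants in x.

**Lemma 7.** *Every infinite subset x of a transitive set M has a comb inside M.*

**Lemma 8 (Completeness).** *If φ is satisfiable, then it has a witness.*

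Fix a model, a transitive set M that includes its values, and a good order on M.

**Step 1 – Levels.** For regions c and d, let D_c be the set of nodes of region c. Let D_{c,d} be the set of nodes of region d that have infinitely many elements of region c. This is an indexed family of Λ sets. The level ℓ(t) is the number of sets in the family all of whose members are ⪯ t.

Levels are monotone along ≺. Moreover, if some set of the family is counted for t but not for e, then ℓ(t) > ℓ(e).

Let I consist of the kinds that have infinitely many nodes, and let P₀ be the finite set of nodes of the other kinds. Let N contain the first n+k nodes of each region, or all of them if there are fewer. In each nonempty D_{c,d}, choose a node a_{c,d} of greatest level.

**Step 2 – Demands and Rules.** Fix a comb for each literal ¬Fin(x). Let dem(e) contain the successors of e in these combs, and one parent in y for each literal x = ⋃y with e in x. Then |dem(e)| ≤ n.

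Call e *regular* if e ∉ N ∪ P₀ and every parent of e in P₀ has infinitely many elements of the region of e. All but finitely many nodes are regular. By moving the root of each comb up its spine, we may assume that all its vertices are regular.

A regular node e, of region c, determines a rule as follows.

For each t ∈ dem(e) ∖ P₀ we choose A_t ⊆ N such that the kind of t fits A_t ∪ {e}. If t ∖ N = {e}, we take A_t = t ∩ N. These sets are distinct for distinct t.

Otherwise we build A_t region by region. In a region that does not occur in t ∖ N, we take the named elements of t. In a region that does occur there, all n+k named nodes precede t. We take as many of them as t ∖ {e} has members in that region, up to k. In at least one such region this number is between 1 and k, so there are at least n+k choices. Hence all the sets A_t can be made distinct. The rule maps A_t to the kind of t.

Now let t ∈ dem(e) ∩ P₀ have region d. Then t ∈ D_{c,d}, and we claim that ℓ(a_{c,d}) > ℓ(e). If not, all members of D_{c,d} from t onwards have the kind of t, so there are finitely many of them. The set D_{c,d} is then counted for its last member but not for e, a contradiction. Thus a_{c,d}, which has the region of t, absorbs the kind of e.

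**Step 3 – The Finite Picture.** Let P consist of P₀, N, the nodes a_{c,d}, the roots of the combs, and all nodes that are subsets of P₀. This set is finite. Color each node by its kind and by whether it is named, and apply Lemma 3.

For each t ∉ S that is demanded by a member of S, insert a copy t* directly after t in the order. Give it the color of t, and put B(t*) = t and T(t*) = T(t). The reservoir is unchanged, since t ∉ R. Let W consist of S and the copies. This is a finite draft.

Let G be the picture given by Lemma 2. The demands of reservoir nodes are in Q ⊆ S, so a member of S is tied to each copy. Hence G contains all of W. Declare the copies open. They are unnamed and have kinds in I, because P ⊆ S.

**Step 4 – Verification.** Items 1, 2 and 3 of Lemma 2 give (W1), (W2) and (W3), respectively. For (W3), note that the set in question belongs to 𝒫y ⊆ M, and hence to P. Condition (W6) holds because P₀ ⊆ G. Absorption depends only on colors and profiles, so the rules of Step 2 are rules in G. Every kind in I has a regular node, which gives (W5).

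For (W7), we unfold these rules from each open node t*. Attach t to the root. At a vertex with attached node e, first replace e by a regular node of the same kind if e is not regular. Then use the rule of e, and attach the members of dem(e) ∖ P₀ to the children.

For a literal ¬Fin(x), consider the last vertex of its spine that belongs to the finite set S. The next vertex has an open copy. The plan of that copy contains the whole comb above it, and so has infinitely many vertices in x.

For (W4), let μ be a census whose members lie in y. There is a set Y ⊆ M with exactly μ(τ) members of each kind τ. Call a region c *saturated* if μ(c,i) = k for some (c,i) ∈ I. We modify Y in infinitely many ways.

- If no region is saturated, exchange one member with kind in I for any node of that kind outside Y.
- Otherwise, add all nodes of the saturated regions. Then remove any one node of a saturated region that is not the last of its region.

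The resulting sets belong to 𝒫y ⊆ M. They have the same number of members of each region as Y, up to k, and their levels are at least those of the members of Y. Infinitely many of them share a kind (d,j), which therefore belongs to I and fits μ.

In the second case, each of these sets comes after all of D_c, for every saturated c. A kind (c,i) ∈ I has a node that is not the last of D_c, so j > i. This proves Lemma 8.

### 4.3 Combining the two constructions

**Lemma 9.** *If φ has a witness, then it has one whose size is bounded by a computable function of φ.*

*Proof.* Color the nodes of a witness by their kind and by whether they are named, open or neither. Let P contain:

- the named nodes;
- for each kind τ and variable y, one node in y that absorbs τ, if there is one;
- for each literal ¬Fin(x), one open node whose plan serves that literal in (W7).

The number of colors and the size of P are bounded in terms of φ. Take the reduct given by Lemma 5, with the same I and N. Condition (R1) preserves (W1), (W4) and (W6), while (R2) preserves (W2) and (R3) preserves (W3). By (R1) and the choice of P, every rule is still a rule, which gives (W5) and (W7). ∎

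Conditions (W1)–(W6) are finite checks. Condition (W7) reduces to finitely many questions of the form: does τ have a plan with infinitely many vertices in each variable of a given set? Each is a monadic second-order sentence about the full tree with 2^|N| successors, and such sentences are decidable [16]. We can therefore test all candidates up to the bound of Lemma 9. By Lemmas 1, 6 and 8, we obtain:

**Theorem 2.** *Satisfiability is decidable for quantifier-free formulas over ∅, ∪, ∩, ∖, {·}, 𝒫, ⋃, sel_j, ⊗, =, ∈, ⊆ and Fin.*

## 5 Axiomatizations and Complexity

Formulas with 𝒫 and ¬Fin speak about uncountable sets. Nevertheless, no axioms beyond ZFC are needed to settle them.

**Proposition 1.** *For every formula of Definition 1, ZFC proves or refutes its existential closure. Every satisfiable formula has a model whose values have rank less than ω².*

*Proof.* Section 4 shows in ZFC that satisfiability is equivalent to the success of a terminating computation, and ZFC proves the outcome of that computation. The rank bound comes from Lemma 6. ∎

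We turn to complexity, using the classes TOWER and ACKERMANN of [17]. The first consists of the problems solvable in time bounded by a tower of exponentials of elementary height. The second allows time Ack(p(input size)) for a primitive recursive p, where Ack is Ackermann's function.

**Proposition 2.** *Satisfiability and HF-satisfiability belong to ACKERMANN and are TOWER-hard.*

*Proof.* For the upper bound we use the following result [12, 17]. For a fixed increasing primitive recursive g, a bad sequence in ℕ^d whose i-th vector has entries at most g^i(w) has length at most Ack(p(d+w)), for some primitive recursive p. It applies to Step 4 of Section 4.1 with g(x) = 2^x. All other parts of the procedure are primitive recursive.

*Encoding counters.* Consider a finite automaton whose transitions each increment one counter, decrement one counter, or do nothing. Counters start at zero and must stay nonnegative. Let d be a counter that is never decremented, and E a variable-free term. We express that some nonempty accepting run increments d at least |E| times.

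Use pairwise disjoint sets Y_δ, one for each transition δ, with union Y. Let Inc_a and Dec_a be the unions of the Y_δ over the transitions that increment and decrement a. Let Out_q be the union over the transitions that leave the state q. Let Next_q be Out_q ∪ {∅} if q is accepting, and Out_q otherwise. With q₀ the initial state, require:

- Fin(Y), r ∈ Out_{q₀} and Y ∖ {r} ⊆ dom Y;
- Y_δ ⊆ Next_q × (Y ∪ E ∪ {∅}), for each δ with target q;
- Dec_a ⊆ ran Inc_a for each counter a, and E ⊆ ran Inc_d.

In a model, following first components from r spells an accepting path. Every member of Y is on this path: any member other than r is the first component of another member, and by finiteness this ascent ends at r. Each decrement is the second component of an increment of the same counter. That increment has greater rank, so it comes earlier, and distinct decrements need distinct increments. Hence the path is a run, and |Inc_d| ≥ |E|.

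Conversely, take a run. Match its decrements with distinct earlier increments, and the members of E with distinct increments of d. Building the pairs from the last step backwards gives a hereditarily finite model.

*Simulating zero tests.* Given m, let A = 𝒫^m∅ and H = |A|. Take E = (A × A) × 𝒫𝒫∅, so that |E| = 2H².

The following program, from [14], uses fresh counters b and b′. It can end with b = 2^a, where a is the initial value, but with no more:

> b += 1; repeat { a −= 1; repeat { b −= 1; b′ += 2 }; repeat { b′ −= 1; b += 1 } }.

By chaining m copies, the automaton loads two counters z and c with a common value that is at most H and can equal H.

It then simulates a Minsky machine with counters u and v. Units are moved from and to z, so that u+v+z stays constant. A test u = 0 decrements c and runs four loops, which move units from z to u, from v to z, from z to v, and from u to z. Every move increments d. Tests of v are symmetric.

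The first two loops move at most the initial values of z and v. The last two move at most the final values of v and z. So a test adds at most 2H to d. If it adds 2H, then u is zero both before and after, and the first and last loops move the same amount; hence z and v are restored. Conversely, a correct test can add 2H when u+v+z = H.

After the machine halts, the automaton may move u to z and repeat the test of u before accepting. There are at most H tests in total. So d can reach 2H² only if all tests are correct and the machine halts. It does reach 2H² if the machine halts within H steps.

Minsky machines simulate Turing machines with elementary overhead [18]. So it is TOWER-hard to distinguish machines that halt within H steps from machines that never halt. ∎

## 6 Conclusion

We have shown that multilevel syllogistic remains decidable when powerset and unionset are both present, even with singletons, counting separation and finiteness. The proof rests on one lemma that repairs a partial model while keeping distinct sets distinct.

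Three questions are not settled here. The first is the exact complexity, between TOWER and ACKERMANN. The second is the complexity over arbitrary sets without Fin, a predicate that our lower bound uses. The third concerns operators that compare the elements of different members of a set, such as Kuratowski's product. Profiles do not record such comparisons, so Lemma 2 does not apply to them.

## A Proofs

### A.1 Proof of Lemma 2

We maintain a set W′, initially W, and a partial injective map ext on it. Write O(t) = T(t) ∩ W′. Call t *loose* if B(t) ∖ R has at least k members of one color.

Each node of W′ is *settled*, *provisional* or *unplaced*. Initially, every t with B(t) ⊆ W gets ext(t) = B(t). It is settled if it is not loose and O(t) = B(t) ∖ R, and provisional otherwise. The remaining nodes are unplaced.

While there is an unplaced node t, we make one of two moves.

- **Deletion.** If t ∉ F and O(t) = ∅, remove t from W′. Every node whose extension contains t loses its extension and becomes unplaced.
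- **Placement.** Otherwise choose A ⊆ R as described below, put ext(t) = O(t) ∪ A, and declare t settled. If a provisional node had this extension, that node becomes unplaced.

We record three invariants.

(i) No member of S is deleted. By (D1), there can be no first such deletion.

(ii) A settled node t satisfies ext(t) ∖ R = O(t).

(iii) A node t that is neither loose nor settled satisfies O(t) ≠ B(t) ∖ R. Indeed, this holds initially, O(t) only shrinks, and a settled node becomes unplaced only when a member of O(t) is deleted. By (D2) and (i), such a node is not in F.

For a placement we need A such that O(t) ∪ A precedes t, has the profile of B(t), and is not the extension of a settled node. There are two cases.

**Case t ∉ Q.** We choose A color by color. For a color c that does not occur in B(t) ∖ R, take B(t) ∩ R_c. If c does occur there, then R_c has K members, all preceding t. We may then take any subset of R_c of a size that gives the right profile.

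Suppose t is not loose. By (iii), some member of B(t) ∖ R is missing from O(t); let c be its color. If B(t) has at least k members of color c, there are at least 2^(K−k) choices. Otherwise we need a subset of R_c of some size between 1 and k−1, and there are at least K choices. Since t ∉ F, there is some e ∈ O(t). By (ii), any settled node that occupies one of the choices has e tied to it. By (D3) there are at most L such nodes, so by (D5) a choice remains.

Suppose t is loose. Then there are at least 2^(K−k) choices. We additionally require A ≠ B(q) ∩ R for every q ∈ Q, which excludes at most |F| of them. The set O(t) is nonempty, by (D2) if t ∈ F. By (D3), any of its members is tied to at most max(L,|F|) nodes. Again a choice remains by (D5).

**Case t ∈ Q.** By (iii), t is loose. Take A = B(t) ∩ R, which gives the right profile by (D2).

Suppose a settled node t′ already has this extension Y. Then O(t′) = O(t) has k members of one color. So t′ is loose, and it was settled by a placement. By the additional requirement above, t′ ∈ Q. Hence Y is included in both B(t) and B(t′). It also contains B(t) ∩ R and T(t) ∩ S, and likewise for t′. This contradicts (D4).

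Each deletion shrinks W′, and each placement increases the number of settled nodes. So the process terminates, and ext is then total. It is injective, and elements precede their parents, so it defines a picture. Item 1 holds by construction.

For Item 2, a node t is not deleted while t ∈ F or O(t) ≠ ∅. Its final extension includes O(t), and also B(t) ∩ R if t ∈ Q.

For Item 3, the set B(t) is an extension initially. A set ceases to be an extension only when one of its members is deleted, because a placement merely passes it to another node. ∎

### A.2 Proof of Lemma 3

Put m = k|C| and

L = n + 2m + 1 + m(n+1)(m+2).

The number K is chosen at the end. For each node t fix a *core*, that is, a subset of t ∖ R with the same profile as t ∖ R and at most m members. To *complete* t is to add t to F, tie its core to t, and add t and its core to S.

Begin with F = ∅ and S = P ∪ R ∪ Q, and tie every e ∉ R to its demands. For any two distinct members of Q, choose a *separator* in their symmetric difference. If it is not in R, add it to S and tie it to the member that contains it. Then complete all members of Q. At this point |S| and the number of separator ties are both at most

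s = |P| + K|C| + (m+1)nK|C| + (nK|C|)².

Now apply the following moves for as long as possible.

1. Take t ∈ S ∖ F that has no *anchor* yet. If t ⊆ S, complete t. Otherwise choose a member of t ∖ S as its anchor, tie it to t, and add it to S.
2. Take a node e that is tied to more than L nodes, not all in F. Complete those that are not in F.

Call a member of S a *source* if it was not added as an anchor. Anchors are new when chosen. So S is a disjoint union of strands, each starting at a source and following anchors.

A node has at most n+1 ties that come from demands or from being an anchor. Its other ties come from cores and separators, and lead to F. Hence a node e treated by Move 2 has at least L−n ties of the latter sort, and the move completes at most n+1 nodes. Such an e is already in S, so it cannot become an anchor later. All its later ties therefore lead to F, and it is treated only once.

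Suppose Move 2 has been applied b times. There are then at most s + b(n+1)(m+1) sources. Move 1 completes at most one node of each strand, namely its last, and adds no sources. Thus

|F| ≤ 2s + b(n+1)(m+2).

Counting the ties that come from cores and separators gives

b(L−n) ≤ m|F| + s ≤ (2m+1)s + bm(n+1)(m+2).

By the choice of L, this means b ≤ s. So both |F| and the number of sources stay at most w₀ = s(2 + (n+1)(m+2)). Strands descend in rank, so they are finite, and the process terminates.

Let Z consist of the sources, the members of F, and the members of their cores. Then |Z| ≤ w for w = (m+2)w₀. Since w₀ is polynomial in K, we can take K to be the least number greater than L with 2^(K−k) > L + 2w₀. This gives (D5).

Move 1 no longer applies, which gives (D1) and Item 3. Move 2 no longer applies, which gives (D3). Cores and separators lie in Z, which gives (D2), (D4) and Item 2. Item 1 follows from the description of the ties above. ∎

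### A.3 Proof of Lemma 7

Choose a countable M₀ ⊆ M that contains infinitely many members of x, all elements of each of its finite members, and infinitely many elements of each of its infinite members. Enumerate M₀ without repetitions.

For nonempty t ∈ M₀, define π(t) ∈ t ∩ M₀ as follows. If t is finite, π(t) is its element of greatest index. If t is infinite, π(t) is an element whose index exceeds that of t.

Each e has finitely many preimages under π. The finite ones are subsets of a finite initial segment of the enumeration, and the infinite ones have smaller index than e. Iterating π lowers the rank and so reaches ∅. Hence M₀ is a finitely branching tree with root ∅, in which the successors of e are its preimages.

By König's lemma, there is a branch s₀ ∈ s₁ ∈ ⋯ each of whose vertices has infinitely many descendants in x. Whenever s_i has a path to a member of x through a successor other than s_{i+1}, keep one such path. Delete all other vertices off the branch.

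Infinitely many s_i either belong to x or keep such a path, since otherwise the later ones would have had no descendants in x. The remaining tree is therefore a comb for x. ∎
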